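\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Pf}{P_{\mathrm{fail}}}

\begin{document}

\title{The Sample Complexity of Atomic Norm Minimization\\ for Modal Analysis with Random Temporal Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In modal analysis with random temporal compression, each of $N$ sensors records $M$ samples of a structure vibrating in $K$ modes, applies its own Gaussian matrix, and transmits $m$ numbers. Li, Yang, Tang, and Wakin gave the sufficient condition $m\gtrsim K\log M$ for exact recovery by atomic norm minimization (ANM). Under their separation condition, we determine the sample complexity of ANM up to numerical constants, for every set of mode shapes and every failure probability $\delta\le1/6$. For fixed $\delta$, and apart from an additive term of order at most $\log\log M$, it is $K+\rho\log(M/K)$, where $\rho\in[K/N,K]$ is the largest mode shape energy at a single sensor. In particular, order $K+\log M$ measurements per sensor suffice for undamped structures with a well-conditioned mass matrix. For well-separated frequencies we also prove a sharp phase transition at an explicit threshold, which falls from $K\log(M/K)$ for one sensor to $2K$ for many evenly loaded sensors.
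\end{abstract}

\section{Introduction}

The natural frequencies and mode shapes of a building or bridge can be estimated from vibration records gathered by wireless sensors. Since transmission drains batteries, one wants to know how few numbers each sensor must send, and whether a larger network lets each sensor send fewer.

Li, Yang, Tang, and Wakin~\cite{LYTW} studied this question for atomic norm minimization (ANM). Their main result, Theorem~3.4 of~\cite{LYTW}, concerns random temporal compression, in which $N$ sensors compress records of length $M$ with independent Gaussian matrices. It states that $m\ge CK\log M$ measurements per sensor recover $K$ separated modes with probability at least $1-e^{-N(m-2)/8}$. The requirement $K\log M$ does not improve with $N$, and no converse is given.

This paper gives matching upper and lower bounds for the same program and the same measurements. The answer depends on the mode shapes through the energy that they place at each sensor. We obtain
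\begin{itemize}
\item {\bf the failure probability}, bounded from above and below by one explicit function, which also shows that the probability stated in~\cite{LYTW} must be corrected;
\item {\bf the sample complexity}, up to numerical constants, for arbitrary deterministic mode shapes; and
\item {\bf the exact threshold}, including its leading constant, when the frequencies are well separated.
\end{itemize}

Section~\ref{sec:back} reviews the model and earlier work. Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} applies them to examples. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists what remains open. Two deterministic lemmas are proved in the Appendix.

\section{Background}\label{sec:back}

\subsection{Modal analysis}

An undamped structure in free vibration obeys $\mathbf M\ddot x+\mathbf Kx=0$, with symmetric positive definite mass and stiffness matrices. Its mode shapes are the generalized eigenvectors of $(\mathbf K,\mathbf M)$. Uniform samples of the analytic displacement signal form the matrix
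\begin{equation}\label{eq:model}
X^\star=\sum_{k=1}^Kc_k\,a(f_k)\psi_k^\top\in\C^{M\times N},\qquad a(f)=(e^{j2\pi f\nu})_{\nu=0}^{M-1}.
\end{equation}
Here $c_k>0$, the frequencies $f_k\in[0,1)$ are distinct, and the mode shapes $\psi_k\in\C^N$ are unit vectors that absorb the phases of the amplitudes. Column $x_n^\star$ is the record of sensor $n$.

For one sensor, Heckel and Soltanolkotabi~\cite{HS} proved that ANM succeeds with $O(K\log M)$ Gaussian measurements, and~\cite{LYTW} builds on their argument. Hankel matrix methods avoid frequency separation at the price of further logarithms; see~\cite{WCXY} for a recent single-channel result. For a different scheme, synchronous random sampling, Yang, Tang, Eldar, and Xie~\cite{YTEX} obtained a bound with leading term $K\log K\,(1+N^{-1}\log M)$ when the mode shapes are uniformly random.

On a finite grid, our model is distributed compressive sensing with a common support~\cite{DCS}. The closest result there is due to Wang, Liang, and Xing~\cite{WLX}, who extend~\cite{OWJ} to the group lasso with independent Gaussian designs. The parameter $\rho$ used below is their sparsity function for identity covariances. They find the asymptotic support recovery threshold $2\rho\log(M-K)$ for real, noisy data, with a converse that assumes $K=o(m)$. Restricted isometry bounds for block diagonal matrices scale suboptimally in this model~\cite{KBM}. For a dense Gaussian matrix and long blocks, a factor $2$ between sparsity and measurements appears in~\cite{SPH}.

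\subsection{The atomic norm}

We use the atomic norm of~\cite{LC,YX},
\[
\|X\|_\cA=\min\Big\{\sum_ic_i:\ X=\sum_ic_i\,a(f_i)b_i^\top,\ c_i\ge0,\ f_i\in[0,1),\ \|b_i\|_2=1\Big\}.
\]
It can be computed by semidefinite programming.

\section{Main Result}\label{sec:main}

\subsection{Preliminaries}

Let $\Phi_1,\dots,\Phi_N\in\R^{m\times M}$ have independent $\mathcal N(0,1)$ entries. (Our $m$ is the $M'$ of~\cite{LYTW}.) The central node solves
\begin{equation}\label{eq:anm}
\min_{X=[x_1,\dots,x_N]}\|X\|_\cA\quad\text{subject to}\quad\Phi_nx_n=\Phi_nx_n^\star,\quad n=1,\dots,N.
\end{equation}
We say that ANM \emph{succeeds} if $X^\star$ is the unique solution and \eqref{eq:model} is its only decomposition attaining the atomic norm. The frequencies and mode shapes are then recovered. The probability of failure, $\Pf(m)$, is nonincreasing in $m$.

Let $\Delta_f$ be the least wrap-around distance between two frequencies. We assume
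\begin{equation}\label{eq:sep}
M\ge257,\qquad \Delta_f\ge\frac1{\lfloor(M-1)/4\rfloor}.
\end{equation}
This is the separation used in~\cite{LYTW}. Define
\[
w_n=\sum_{k=1}^K|\psi_{n,k}|^2,\qquad\rho=\max_nw_n,\qquad L=\log(M/K).
\]
We call $w_n$ the \emph{load} of sensor $n$. Note that $\sum_nw_n=K$, $K/N\le\rho\le K$, and $L\ge\log4$.

\subsection{Failure probability and sample complexity}

Both bounds are expressed through
\[
F(p)=\sum_{n=1}^N\Big(\frac{w_nL}{p}\Big)^p,\qquad p\ge1.
\]
If $F(p)\le1$, every base is at most $1$. Hence $\min\{1,F\}$ is nonincreasing.

\begin{Theorem}\label{thm:main}
There is a numerical constant $C\ge1$ such that, under \eqref{eq:sep}, the following hold for all amplitudes and mode shapes.
\begin{enumerate}
\item[(a)] If $m\ge CK$, then $\Pf(m)\le F(m/C)$.
\item[(b)] If $m\le M/C$, then $\Pf(m)\ge\frac15\min\{1,F(Cm)\}$. If $m<K$, then $\Pf(m)=1$.
\end{enumerate}
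\end{Theorem}

\begin{Corollary}\label{cor:main}
Assume \eqref{eq:sep} and $0<\delta\le1/6$. Let $m^\star(\delta)$ be the least $m$ with $\Pf(m)\le\delta$, and let $p(\delta)=\min\{p\ge K:F(p)\le\delta\}$. Then, up to numerical constants,
\[
m^\star(\delta)\asymp\min\{M,p(\delta)\}.
\]
Moreover,
\begin{equation}\label{eq:pdelta}
\max\{K,\rho L\}\le p(\delta)\le\max\Big\{K,\ e\rho L,\ \log\frac{\min\{N,eL\}}{\delta}\Big\}.
\end{equation}
\end{Corollary}

For fixed $\delta$, the sample complexity is thus of order $K+\rho\log(M/K)$ whenever this quantity is at least $\min\{\log N,\log\log M\}$. It is never larger in order than $K\log(M/K)$. For evenly spread mode shapes, $\rho=K/N$, so the logarithmic term is divided by the number of sensors.

\begin{Remark}
Fix $K$, $M$, and $m\le M/C$. Since $\rho\ge K/N$, part (b) shows that $\Pf(m)$ decays at most polynomially in $N$, whatever the mode shapes are. The bound $e^{-N(m-2)/8}$ in \cite[Theorem~3.4]{LYTW} therefore cannot hold. The discrepancy originates in \cite[Theorem~5.1]{LYTW}, which assigns a gain of about $\sqrt{Nm}$ to the measurement map, whereas $\E\sum_n\|\Phi_nz_n\|_2^2=m\|Z\|_F^2$. Our proofs use no result of~\cite{LYTW}.
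\end{Remark}

\subsection{The exact threshold}

Put $\Lambda(\theta)=-\sum_n\log(1-\theta w_n)$ and
\begin{equation}\label{eq:m0}
\Gamma=\min_{0<\theta<1/\rho}\frac{L+\Lambda(\theta)}{\theta},\qquad m_0=K+\Gamma.
\end{equation}
The inequalities $x\le-\log(1-x)\le x/(1-x)$ give
\begin{equation}\label{eq:Gamma}
K+\rho L\le\Gamma\le(\sqrt K+\sqrt{\rho L})^2.
\end{equation}
Let $\Delta^\pm$ be the least wrap-around distance among the $2K$ points $\pm f_k$. These are the frequencies of the real displacement signal.

\begin{Theorem}\label{thm:sharp}
Consider any sequence of instances with $M\Delta^\pm\to\infty$ and $m_0/\log(2N)\to\infty$. For every fixed $\epsilon\in(0,1)$,
\[
\Pf(m)\to0\quad\text{if }m\ge(1+\epsilon)m_0,\qquad\qquad\Pf(m)\to1\quad\text{if }m\le(1-\epsilon)m_0.
\]
\end{Theorem}

The mode shapes are again arbitrary. By \eqref{eq:Gamma}, $m_0\sim\rho L$ when $\rho L\gg K$, and $m_0\sim2K$ when $\rho L\ll K$. Formula \eqref{eq:m0} covers the whole range in between.

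\section{Examples}\label{sec:ex}

\subsection{Undamped structures}

Mode shapes with distinct frequencies are $\mathbf M$-orthogonal, so $\sum_k\psi_k\psi_k^*/(\psi_k^*\mathbf M\psi_k)\preceq\mathbf M^{-1}$. The diagonal entries show that $\rho$ is at most the condition number of $\mathbf M$. Under \eqref{eq:sep}, ANM therefore succeeds with probability at least $1-\delta$ once
\[
m\ge C'\big(K+\operatorname{cond}(\mathbf M)\log(M/K)+\log(1/\delta)\big),
\]
for every stiffness matrix. The product $K\log M$ has become a sum.

\subsection{Evenly spread mode shapes}

If all $w_n=K/N$, minimizing in \eqref{eq:m0} gives
\[
m_0=(1+y)K,\qquad\text{where }y>1\text{ solves }\ y-1-\log y=\frac{\log(M/K)}N.
\]
Additional sensors help until $N$ is of order $\log(M/K)$. After that, the threshold levels off at $2K$.

\subsection{The hypotheses of Theorem~\ref{thm:sharp}}

Take $K=1$, $N=\lceil L\rceil\to\infty$, and $w_n=1/N$. Then $m_0\le5$, but $F(p)\to\infty$ for each fixed $p$, so $m^\star(1/6)\to\infty$. Thus the condition on $N$ in Theorem~\ref{thm:sharp} cannot be dropped, and neither can the factor $\min\{N,eL\}$ in \eqref{eq:pdelta}. Remark~\ref{rem:sep} shows that no fixed separation constant can replace $M\Delta^\pm\to\infty$.

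\section{Proofs}\label{sec:proofs}

We start from a least-norm dual certificate, whose error is conditionally Gaussian, as in~\cite{CR}. Bounding this error at all frequencies would cost $\log M$. To reach $\log(M/K)$, we allow some peaks, collect them by orthogonal matching pursuit, and cancel them using a version of the quotient property of~\cite{Woj}.

\subsection{Convex analysis and Gaussian estimates}

Unmarked norms are Euclidean or operator norms. We write $P_D$ for the orthogonal projection onto a subspace $D$, and $\sigma(\Phi|D)$ for the least singular value of $\Phi$ on $D$. Positive constants $c,C'$ may change from line to line.

We replace $a(f)$ by the unit vector $u(f)=M^{-1/2}e^{-j\pi f(M-1)}a(f)$, which satisfies $\overline{u(f)}=u(-f)$. This only rescales the norm and the $c_k$, and changes each $\psi_k$ by a phase. For $Q=[q_1,\dots,q_N]$, let $Q(f)=(u(f)^*q_n)_n\in\C^N$. The dual atomic norm is $\|Q\|_\infty=\sup_f\|Q(f)\|$. Bernstein's inequality gives $\|Q^{(r)}\|_\infty\le(\pi M)^r\|Q\|_\infty$, and hence
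\begin{equation}\label{eq:grid}
\|Q\|_\infty\le2\max_{f\in\cG}\|Q(f)\|,\qquad\cG=\{l/(4M):0\le l<4M\}.
\end{equation}

Let $U=[u(f_1),\dots,u(f_K)]$. Let $\Psi\in\C^{K\times N}$ have rows $\psi_k^\top$ and columns $b_n$, so that $\|b_n\|^2=w_n$. Let $E_0$ be the span of all $u(f_k)$ and $u'(f_k)$, and call $W$ \emph{flat} if its columns are orthogonal to $E_0$. With $\omega(f)=\min\{1,M^2\min_k|f-f_k|^2\}$, Taylor's theorem gives
\begin{equation}\label{eq:flat}
\|W(f)\|\le5\,\omega(f)\|W\|_\infty\qquad\text{for flat }W.
\end{equation}
Finally, let $\cR=\{Q:q_n\in\Phi_n^\top\C^m\text{ for all }n\}$, and write $Z\equiv W$ if $Z-W\in\cR$.

\begin{Lemma}\label{lem:full}
Under \eqref{eq:sep}, there is $Q^\star\in\C^{M\times N}$ with $Q^\star(f_k)=\psi_k$, $\|Q^\star(f)\|\le1-c_0\omega(f)$, and $\|q_n^\star\|^2\le C_0w_n$ for all $k,f,n$. Here $c_0,C_0>0$ are numerical constants.
\end{Lemma}

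Appendix~\ref{app:full} derives this from the construction of Cand\`es and Fernandez-Granda. The next lemma is standard.

\begin{Lemma}\label{lem:cert}
Assume \eqref{eq:sep}.
\begin{enumerate}
\item[(a)] If every $\Phi_nU$ is injective, and some $Q\in\cR$ has $Q(f_k)=\psi_k$ for all $k$ and $\|Q(f)\|<1$ at all other frequencies, then ANM succeeds.
\item[(b)] If $X^\star$ solves \eqref{eq:anm}, then some $Q\in\cR$ has $U^*Q=\Psi$ and $\|Q\|_\infty\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Every feasible $X$ has $\operatorname{Re}\langle Q,X\rangle=\sum_kc_k$. A decomposition of $X$ of total weight at most $\sum_kc_k$ can therefore use only the frequencies $f_k$. By injectivity it is \eqref{eq:model}.

(b) Lemma~\ref{lem:full} gives $\|X^\star\|_\cA=\sum_kc_k$. Optimality provides a subgradient $Q\in\cR$. Then $\|Q\|_\infty\le1$ and $\sum_kc_k\operatorname{Re}\psi_k^*Q(f_k)=\sum_kc_k$, which forces $Q(f_k)=\psi_k$.
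\end{proof}

Injectivity holds almost surely when $m\ge K$, and $\Pf(m)=0$ when $m\ge M$.

Let $G$ be a standard real or complex Gaussian $r\times d$ matrix with $d\le(1-\epsilon)r$. We use the bounds~\cite{CD,Ver}
\begin{equation}\label{eq:sv}
\PP\{\sigma_{\min}(G)\le y\sqrt r\}\le(C_\epsilon y)^{\epsilon r},\qquad\PP\{\|G\|\ge C'(\sqrt r+y)\}\le2e^{-y^2}\qquad(y>0).
\end{equation}
They apply to a real Gaussian matrix on a complex subspace $D$ by passing to $D+\overline D$, which has a real orthonormal basis.

Say that a centered Gaussian vector in $\C^M=\R^{2M}$ has \emph{variance at most $v$} if its real covariance is at most $(v/2)I$. For fixed $\lambda$ and $x$, the variance of $\operatorname{Re}x^*\Phi^\top\lambda$ is $\frac12\|\lambda\|^2\|x\|^2+\frac12\operatorname{Re}(\lambda^\top\lambda\,\overline{x^\top x})$. So $\Phi^\top\lambda$ has variance at most $\|\lambda\|^2+|\lambda^\top\lambda|$.

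Let the $z_n$ be independent with variances at most $v_n$, and let $P$ be an orthogonal projection of complex rank at most $s$. Diagonalization gives
\begin{equation}\label{eq:mgf}
\E\exp\Big(\theta\sum_n\|Pz_n\|^2\Big)\le\prod_n(1-\theta v_n)^{-s},\qquad0<\theta<1/\max_nv_n.
\end{equation}
The choice $\theta=1/(2\max_nv_n)$ yields
\begin{equation}\label{eq:tail}
\PP\Big\{\sum_n\|Pz_n\|^2>2s\sum_nv_n+2y\max_nv_n\Big\}\le e^{-y}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Both parts remain true when $C$ is increased, so we may prove them with different constants.

\subsubsection{Removing the peaks of a dual polynomial}

\begin{Lemma}\label{lem:greedy}
Let $\mathcal V_i\subset\C^{M\times N}$ be finitely many subspaces, at least $s$ in number, with thresholds $t_i>0$. Let $\Pi_S$ be the projection onto $\sum_{i\in S}\mathcal V_i$. Suppose that $\|\Pi_SZ\|_F^2\le\sum_{i\in S}t_i^2$ whenever $|S|=s$. Then some $S$ with $|S|<s$ satisfies $\|\Pi_{\{i\}}(Z-\Pi_SZ)\|_F\le t_i$ for every $i$.
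\end{Lemma}

\begin{proof}
Start from $S=\emptyset$ and add any violating index $i$. This raises $\|\Pi_SZ\|_F^2$ by more than $t_i^2$. By hypothesis it cannot happen $s$ times.
\end{proof}

For $S\subset\cG$, let $D_S=E_0+\operatorname{span}\{u(f):f\in S\}$ and $P_S=P_{D_S}-P_{E_0}$. The rank of $P_S$ is at most $|S|$. Given $1\le s\le4M$ and a submatrix $\Phi_n'$ formed by some rows of $\Phi_n$, set
\begin{equation}\label{eq:kappa}
\kappa_n=\frac{\max_{f\in\cG}\|\Phi_n'u(f)\|}{\min_{|S|\le s}\sigma(\Phi_n'|D_S)}\ge1.
\end{equation}

\begin{Lemma}\label{lem:repair}
Suppose that the $\kappa_n$ are finite.
\begin{enumerate}
\item[(a)] For every $R$ there is a flat $W\equiv R$ with $\|W\|_\infty^2\le\frac4s\sum_n\kappa_n^2\|r_n\|^2$.
\item[(b)] If $Z$ is flat and $\sum_n\kappa_n^2\|P_Sz_n\|^2\le st^2$ for all $|S|\le s$, there is a flat $W\equiv Z$ with $\|W\|_\infty\le4t$.
\end{enumerate}
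When $s=1$, part (b) holds with all $\kappa_n$ replaced by $1$.
\end{Lemma}

\begin{proof}
(a) Fix a sensor and drop its index. Write \eqref{eq:kappa} as $\kappa=A/\sigma$. For $|S|\le s$, let $\lambda_S$ be the least-norm solution of $r-\Phi'^\top\lambda\perp D_S$. Then $\|\lambda_S\|\le\|r\|/\sigma$. If $S'=S\cup\{f\}$, the solution sets are nested affine spaces, so
\[
|u(f)^*(r-\Phi'^\top\lambda_S)|^2=|(\Phi'u(f))^*(\lambda_{S'}-\lambda_S)|^2\le A^2(\|\lambda_{S'}\|^2-\|\lambda_S\|^2).
\]
Starting from $S=\emptyset$, add any $f\in\cG$ for which the left side exceeds $\kappa^2\|r\|^2/s$. Each addition raises $\|\lambda_S\|^2$ by more than $\|r\|^2/(s\sigma^2)$, so the process stops before $s$ additions. Take the final $r-\Phi'^\top\lambda_S$ as the column of $W$, sum over sensors, and use \eqref{eq:grid}.

(b) Apply Lemma~\ref{lem:greedy} to the subspaces $\{P_{E_0}^\perp u(f)b^\top:b\in\C^N\}$, $f\in\cG$, with threshold $t$. This gives $|S|<s$ and $\|Z-P_SZ\|_\infty\le2t$. If $s=1$, then $P_SZ=0$. Otherwise apply (a) to $R=P_SZ$.
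\end{proof}

\subsubsection{Bounding $\Pf$ from above}

Let $p=m/C\ge K$, with $C$ large. We may assume $m<M$ and $F(p)<1$, so $\rho L<p$. Put $s=\lceil p/L\rceil$. Since $s\ge K/L$ and $L\ge\log4$, the grid has at most $(4eM/s)^s\le e^{4sL}$ subsets of size at most $s$.

Split the rows of $\Phi_n$ into nearly equal blocks $\Phi_n^{(1)}$ and $\Phi_n^{(2)}$. If $s=1$, set $\kappa_n=1$. If $s\ge2$, define $\kappa_n$ by \eqref{eq:kappa} using $\Phi_n^{(2)}$. In that case $sL\le2p$ and $\dim(D_S+\overline{D_S})\le8p$. For large $C$, integrating \eqref{eq:sv} bounds the moments of order $8p$ of $\sqrt m/\sigma(\Phi_n^{(2)}|D_S)$ and of $\|\Phi_n^{(2)}u(f)\|/\sqrt m$ by $(C')^p$. Sum over the at most $e^{8p}$ sets or grid points, and apply the Cauchy--Schwarz inequality. This gives $\E\kappa_n^{4p}\le(C')^p$, with $C'$ independent of $C$.

Let $E_n$ be spanned by $E_0$, $q_n^\star$, and their conjugates, so that $\dim E_n\le4K+2$. Let $\lambda_n$ be the least-norm solution of $P_{E_n}\Phi_n^{(1)\top}\lambda=q_n^\star$, and put $z_n=P_{E_n}^\perp\Phi_n^{(1)\top}\lambda_n$. Then $Z$ is flat and $Q^\star+Z\in\cR$.

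The variables $\xi_n=2\kappa_n^2\|\lambda_n\|^2$ are independent. We have $\|\lambda_n\|^2\le C_0w_n/\sigma(\Phi_n^{(1)}|E_n)^2$, and the two blocks are independent. So \eqref{eq:sv} gives
\begin{equation}\label{eq:moment}
\E\xi_n^{2p}\le x_n^{2p},\qquad x_n=C_1w_n/m,
\end{equation}
with $C_1$ independent of $C$. Sensors with $w_n=0$ have $z_n=0$ and are ignored below. Set
\[
t=c_0/40,\qquad\beta=L\max_nx_n,\qquad B=\sqrt\beta/L.
\]
Both $\beta$ and $\sum_nx_n$ are at most $C_1/C$, so they are as small as we wish.

Suppose that
\begin{equation}\label{eq:goal}
\sum_n\kappa_n^2\|P_Sz_n\|^2\le st^2\qquad\text{for all }|S|\le s.
\end{equation}
Lemma~\ref{lem:repair}(b) and \eqref{eq:flat} then give a flat $W$ with $Q^\star+W\in\cR$ and $\|(Q^\star+W)(f)\|\le1-c_0\omega(f)/2$. So ANM succeeds, apart from a null event. Three estimates bound the probability that \eqref{eq:goal} fails.

\emph{The largest $\xi_n$.} By \eqref{eq:moment} and $x_nL\le\beta$,
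\[
\PP\{\max_n\xi_n>B\}\le\sum_n(x_nL/\sqrt\beta)^{2p}\le\sum_n(x_nL)^p.
\]

\emph{The sum of the $\xi_n$.} Let $\theta=p\log(1/\beta)/(2B)$. Since $B/x_n\ge\beta^{-1/2}$, the concave function $p\log(\xi/x_n)-\theta(\xi-x_n)$ is nonnegative at both ends of $[x_n,B]$. Hence $e^{\theta\xi}\le e^{\theta x_n}\max\{1,\xi/x_n\}^p$ on $[0,B]$. Using $e^y\le1+ye^y$ and \eqref{eq:moment},
\[
\E\big[e^{\theta\xi_n}\mathbf 1\{\xi_n\le B\}\big]\le1+\theta x_ne^{\theta x_n}\E\max\{1,\xi_n/x_n\}^{p+1}\le1+2\theta x_ne^{\theta x_n}\le e^{3\theta x_n}.
\]
For large $C$ we have $3\sum_nx_n\le t^2/8$ and $B\le t^2/16$. Therefore
\[
\PP\Big\{\sum_n\xi_n>t^2/4,\ \max_n\xi_n\le B\Big\}\le e^{-\theta t^2/8}\le\beta^p.
\]

\emph{The Gaussian part.} Condition on all $\Phi_n^{(1)}P_{E_n}$ and $\Phi_n^{(2)}$. Since $P_{E_n}$ is real, the vectors $\kappa_nz_n$ are then independent Gaussians with variances at most $\xi_n$. Suppose $\sum_n\xi_n\le t^2/4$ and $\max_n\xi_n\le B$. By \eqref{eq:tail} with $y=st^2/(4B)$ and a union bound, \eqref{eq:goal} fails with conditional probability at most
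\[
\exp\Big(4sL-\frac{sLt^2}{4\sqrt\beta}\Big)\le\beta^{sL}\le\beta^p.
\]

Adding the three estimates gives $\Pf(m)\le3\sum_n(x_nL)^p=3(C_1/C)^pF(p)\le F(p)$. This proves (a).

\subsubsection{Bounding $\Pf$ from below}

Say that sensor $n$ is \emph{blocked} if no $q=\Phi_n^\top\lambda$ satisfies $U^*q=b_n$ and $\sup_f|u(f)^*q|\le1$. These events are independent, and each implies failure by Lemma~\ref{lem:cert}(b).

Let $m<K$ and $b_n\ne0$. Since $U^*$ is onto, $[U^*\Phi^\top,b_n]$ has rank $m+1$ for some complex $\Phi$. One of its maximal minors is thus a nonzero polynomial in $\Phi$, and it is nonzero for almost every real $\Phi$. So $\Pf(m)=1$.

For $K\le m\le M/C$ we need an estimate of Gluskin's type~\cite{Glu}.

\begin{Lemma}\label{lem:gluskin}
Let $g_1,\dots,g_J$ be independent standard Gaussian vectors in $\R^m$. If $\ell=\log(J/m)$ exceeds a numerical constant, then with probability at least $1/2$ we have $\max_i|g_i^\top\lambda|^2\ge\ell\|\lambda\|^2/32$ for all $\lambda\in\C^m$.
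\end{Lemma}

\begin{proof}
For a real unit vector $v$, $\PP\{|g_i^\top v|\ge\sqrt\ell/2\}\ge e^{-\ell/4}$. So at least $Je^{-\ell/4}/2$ indices have this property, except with probability $\exp(-me^{3\ell/4}/8)$. With probability at least $1/2$, this holds throughout an $e^{-\ell}$-net of size at most $(3e^\ell)^m$, and also $\|[g_1,\dots,g_J]\|\le C'\sqrt J$. Moving off the net changes the root mean square over those indices by at most $C'e^{-7\ell/8}$. Hence $\max_i|g_i^\top v|\ge\sqrt\ell/4$ for all real unit $v$. Apply this to the larger of $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$.
\end{proof}

Fix $n$ with $w_n>0$, and let $x=Ub_n$. The large sieve inequality \eqref{eq:sieve} gives $\|x\|^2\le2w_n$. Choose a real plane $D$ containing $\operatorname{Re}x$ and $\operatorname{Im}x$. Then $Y=\|\Phi_nP_D\|_F^2$ has the $\chi^2_{2m}$ distribution. If the sensor is not blocked, its vector $q=\Phi_n^\top\lambda$ satisfies
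\begin{equation}\label{eq:lam}
w_n^2=|x^*q|^2\le\|\Phi_nx\|^2\|\lambda\|^2\le2w_nY\|\lambda\|^2.
\end{equation}

The vectors $(u(l/M)+u(-l/M))/\sqrt2$, $1\le l<M/2$, are real and orthonormal. Form $J\ge M/7$ disjoint triples of them. In the real span of each triple, choose a unit vector $v_i\perp D$. Then $|v_i^\top q|\le\sqrt6$, and the $g_i=\Phi_nv_i$ are independent standard Gaussians, independent of $Y$. On the event of Lemma~\ref{lem:gluskin} we get $\|\lambda\|^2\le192/\ell$. By \eqref{eq:lam}, the sensor is then blocked whenever $Y<w_n\ell/384$.

For $y\le1$ we have $\PP\{Y<2my\}\ge e^{-my}(my)^m/m!\ge(y/e)^m$. For $y\ge1$ this probability is at least $1/2$. So the sensor is blocked with probability
\[
\pi_n\ge\tfrac14\min\{1,cw_n\ell/m\}^m.
\]

It remains to replace $\ell$ by $L$. For large $C$, $\ell\ge\frac12\log(M/m)\ge1$. If $L\le2\log(M/m)$, then $L\le4\ell$. Otherwise $L\le2\log(m/K)\le2\sqrt{m/w_n}$, so $(w_nL/m)^2\le4w_n\ell/m$. In both cases
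\[
\pi_n\ge\tfrac14\min\{1,cw_nL/m\}^{2m}\ge\tfrac14\min\{1,w_nL/(Cm)\}^{Cm}.
\]
Thus $\Pf(m)\ge1-\exp(-\sum_n\pi_n)\ge\frac15\min\{1,F(Cm)\}$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Part (a) gives $m^\star\le\min\{M,\lceil Cp(\delta)\rceil\}$. Part (b) gives $m^\star\ge K$, and either $m^\star>M/C$ or $F(Cm^\star)\le5\delta<1$. Since $F(5p)\le F(p)/5$ whenever $F(p)\le1$, the second case yields $p(\delta)\le5Cm^\star$.

If $F(p)<1$, then $p>\rho L$. If $p\ge\max\{K,e\rho L\}$, then $F(p)\le Ne^{-p}$ and $F(p)\le(KL/p)e^{1-p}\le eLe^{-p}$. This proves \eqref{eq:pdelta}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

By monotonicity we may take $\epsilon\le1/4$, and $m=\lceil(1+\epsilon)m_0\rceil$ or $m=\lfloor(1-\epsilon)m_0\rfloor$. Constants may now depend on $\epsilon$. The hypotheses and \eqref{eq:Gamma} give
\[
L\to\infty,\qquad2K\le m_0,\qquad m\asymp\Gamma\asymp K+\rho L,\qquad\log(2N)=o(m),
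\]
and \eqref{eq:sep} holds eventually.

Each estimate below for a single sensor fails, at any fixed tolerance, with probability at most $C'Ke^{-cm}$. Such estimates therefore hold for all sensors at once, with a uniform $o(1)$ tolerance and with probability tending to one. We use this convention without further comment.

Let $u_1(f)=u'(f)/\|u'(f)\|$ and $V=[U,u_1(f_1),\dots,u_1(f_K)]$, and let $E=E_0+\overline{E_0}$. The following lemma is proved in Appendix~\ref{app:orth}.

\begin{Lemma}\label{lem:orth}
Suppose that $M\Delta^\pm\to\infty$.
\begin{enumerate}
\item[(a)] There is $\tilde V$ with $\|\tilde V-V\|=o(1)$ whose columns, together with their conjugates, form an orthonormal basis of $E$.
\item[(b)] There is $\cI\in\C^{M\times2K}$ with $V^*\cI=I$ and $\|\cI-V\|=o(1)$ such that, uniformly in $f$,
\[
\big\|u(f)^*\cI-u(f)^*u(f_k)\,e_k^\top-u(f)^*u_1(f_k)\,e_{K+k}^\top\big\|_1=o(1),
\]
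where $f_k$ is a frequency nearest to $f$.
\end{enumerate}
\end{Lemma}

Let $\tilde U$ consist of the first $K$ columns of $\tilde V$. By (a), $\Phi_n\tilde V$ is a standard \emph{complex} Gaussian matrix.

We first treat $m=\lceil(1+\epsilon)m_0\rceil$. Let $\Phi_n^{(1)}$ consist of the first $m_1=\lceil(1+\epsilon/2)m_0\rceil$ rows, and let $\Phi_n^{(2)}$ consist of the remaining rows, of which there are at least $cm$.

\subsubsection{A Gaussian model for the least-norm certificate}

Fix a sensor with $w_n>0$ and drop its index. (If $w_n=0$, take $\lambda_n=z_n=0$.) Let
\[
G=\Phi^{(1)}\tilde U,\qquad\lambda=G(G^*G)^{-1}b,\qquad\tau^2=\frac w{m_1-K}.
\]
Let $P$ be the real projection onto the orthogonal complement of the columns of $\tilde U$ and $\overline{\tilde U}$. Then
\begin{equation}\label{eq:split}
\Phi^{(1)\top}\lambda=\tilde Ub+\overline{\tilde U}\,G^\top\lambda+P\Phi^{(1)\top}\lambda.
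\end{equation}
Given $G$, the last term is Gaussian. We now couple the middle term with a Gaussian vector.

After a unitary change of basis in $\C^K$, we may assume $b=\sqrt w\,e_1$. Write $G=[g,G_-]$, and let $P_-$ be the projection onto the orthogonal complement of the range of $G_-$. Then $\lambda=\sqrt w\,P_-g/\|P_-g\|^2$. By unitary invariance, its direction is uniform on the sphere of $\C^{m_1}$. Gaussian concentration and the Hanson--Wright inequality~\cite{Ver} give
\begin{equation}\label{eq:lamest}
\|\lambda\|^2=(1+o(1))\tau^2,\qquad|\lambda^\top\lambda|=o(\tau^2),\qquad|g^\top\lambda|=o(\sqrt w).
\end{equation}
For the last estimate, note that given $G_-$, the quadratic form $g^\top P_-g$ is centered and has operator norm at most $1$, so it is $o(m)$.

Let $y=G_-^\top\lambda\in\C^{K-1}$; this term is absent if $K=1$. For a column $g_k$ of $G_-$, the norm $\|P_-\bar g_k\|$ is at most the distance from $\bar g_k$ to the span of the other columns of $G_-$, which are independent of it. Hence $\|G_-^\top P_-\|_F^2\le(1+o(1))K(m_1-K)$. Since $\|G_-\|=O(\sqrt m)$, concentration in $g$ gives
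\[
\|y\|\le\tau\sqrt K+o(\sqrt w).
\]

Multiplying $G_-$ on the right by a unitary matrix preserves its law and leaves $\lambda$ unchanged. So $y/\|y\|$ is uniform and independent of $(\lambda,\|y\|)$. Multiply it by an independent radius to obtain a standard complex Gaussian vector $\tilde y$, independent of $(\lambda,\|y\|)$. Put $\tau'=\min\{\tau,\|y\|/\sqrt K\}$. Since $\|\tilde y\|=\sqrt K+o(\sqrt m)$, we get $\|y-\tau'\tilde y\|=o(\sqrt w)$.

In the last two terms of \eqref{eq:split}, replace $G^\top\lambda$ by $(0,\tau'\tilde y)$, and call their sum $\zeta$. Given $(\lambda,\|y\|)$, the two terms are independent Gaussians in orthogonal subspaces. So $\zeta$ has variance at most $(1+o(1))\tau^2$. Let $P_U$ be the projection onto the range of $U$, and put $z=P_U^\perp\zeta$. Since $\tilde U^*\zeta=0$, we have $\|P_U\zeta\|=o(1)\|P_E\zeta\|=o(\sqrt w)$. We have shown that
\begin{equation}\label{eq:gm}
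\|\Phi_n^{(1)\top}\lambda_n-Ub_n-z_n\|=o(\sqrt{w_n}),\qquad U^*z_n=0.
\end{equation}
Also $m_1-K\ge(1+\epsilon/2)\Gamma$. So, given all $(\lambda_n,\|y_n\|)$, the $z_n$ are independent Gaussians with variances at most $vw_n$, where $v=1/((1+\epsilon/3)\Gamma)$.

\subsubsection{Bounding the number of peaks}

Fix $t,\eta\in(0,1)$ with $(1-\eta)(1+\epsilon/3)t^2\ge1+\eta$. Take a uniform grid of $\lceil ML\rceil$ frequencies. We apply Lemma~\ref{lem:greedy} to $Z$ with two kinds of subspaces:
\begin{itemize}
\item $\{P_U^\perp u(f)b^\top:b\in\C^N\}$ for each grid point $f$, with threshold $t$;
\item the complex line spanned by $P_U^\perp u(f)\psi_k^\top$, for each $k$ and each grid point with $|f-f_k|\le L/M$, with threshold $L^{-1/4}$.
\end{itemize}
There are at most $3KL^2$ subspaces of the second kind.

Let $\theta_*$ attain the minimum in \eqref{eq:m0}, and put $\theta=(1-\eta)\theta_*/v$. Then
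\[
\theta t^2\ge(1+\eta)L+\Lambda(\theta_*),\qquad\theta\ge L,\qquad\theta v\rho\le1-\eta.
\]
Suppose that $S$ has $s'$ members of the first kind and $s''$ of the second. By \eqref{eq:mgf}, the first kind alone has exponential moment at most $e^{s'\Lambda(\theta_*)}$. The second kind adds a projection of real rank at most $2s''$. By eigenvalue interlacing, this multiplies the moment by at most $(1-\theta v\rho)^{-s''}$. Thus $\E\exp(\theta\|\Pi_SZ\|_F^2)\le e^{s'\Lambda(\theta_*)}\eta^{-s''}$, and
\[
\PP\{\|\Pi_SZ\|_F^2>s't^2+s''L^{-1/2}\}\le\big(e^{-(1+\eta)L}\big)^{s'}\big(\eta^{-1}e^{-\sqrt L}\big)^{s''}.
\]
Take $s_0=\lceil K/L^2\rceil$. The sum of these bounds over all $|S|=s_0$ is at most $\mu^{s_0}/s_0!\le(e\mu/s_0)^{s_0}$, where
\[
\mu=\lceil ML\rceil e^{-(1+\eta)L}+3KL^2\eta^{-1}e^{-\sqrt L}=o(K/L^2).
\]
So the sum tends to zero. Lemma~\ref{lem:greedy} yields $Z=Z^\circ+R$ with $R=\Pi_SZ$ and $|S|<s_0$. In particular,
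\begin{equation}\label{eq:R}
R=0\ \text{ if }K\le L^2,\qquad\|R\|_F^2\le s_0\le2K/L^2\ \text{ otherwise.}
\end{equation}

We have $U^*Z^\circ=0$. Bernstein's inequality extends the threshold bounds off the grid. It gives $\|Z^\circ\|_\infty\le1$ and, uniformly,
\begin{equation}\label{eq:Zo}
\|Z^\circ(f)\|\le t\|P_U^\perp u(f)\|+o(1),\qquad\psi_k^*Z^\circ(f)=o(1)\ \text{ for }|f-f_k|\le\frac L{2M}.
\end{equation}
The function $x\mapsto\psi_k^*Z^\circ(f_k+x/M)$ is $o(1)$ on $[-1,1]$ and has a bounded second derivative. Hence $\gamma_k=\psi_k^*(Z^\circ)'(f_k)/\|u'(f_k)\|$ is $o(1)$, uniformly in $k$. Define
\[
Q^\circ=Z^\circ+\cI\begin{bmatrix}\Psi\\-\operatorname{diag}(\gamma)\Psi\end{bmatrix},\qquad H=[\Phi_n^{(1)\top}\lambda_n]_{n}-Q^\circ-R.
\]
Then $Q^\circ(f_k)=\psi_k$, $\psi_k^*(Q^\circ)'(f_k)=0$, and $Q^\circ+R+H\in\cR$. By \eqref{eq:gm} and Lemma~\ref{lem:orth}(b), $\|h_n\|=o(\sqrt{w_n})$. Nothing so far depends on the second blocks.

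\subsubsection{Absorbing the error terms}

We show that $R+H\equiv W$ for a flat $W$ with $\|W\|_\infty=o(1)$. We use Lemma~\ref{lem:repair} with $s=1$ and $\kappa_n=1$ if $K\le L^2$. Otherwise we take $s=\lceil K/L^{3/2}\rceil$ and $\Phi_n'=\Phi_n$. In either case $\cG$ has at most $e^{2sL}$ subsets of size at most $s$. Since $m_1\ge(1+\epsilon/2)2K$, Lemma~\ref{lem:orth}(a) and \eqref{eq:sv} give
\begin{equation}\label{eq:E0}
\sigma(\Phi_n^{(1)}|E_0)\ge c_1\sqrt m,\qquad\|\Phi_n^{(1)}P_E\|=O(\sqrt m).
\end{equation}

\emph{The term $R$.} We may assume $K>L^2$, so that $sL=o(m)$. We bound $\kappa_n$ by a row splitting device that also appears in~\cite{RV}. Fix $S$. Let $D'\subset D_S$ be spanned by the right singular vectors of $\Phi_n^{(1)}$ on $D_S$ with singular values below $c_1\sqrt m$. By \eqref{eq:E0}, $D'\cap E_0=\{0\}$, so $\dim D'\le s$.

Except with probability $C'e^{-cm}$, the independent block $\Phi_n^{(2)}$ has least singular value at least $c\sqrt m$ on $D'$ and norm $O(\sqrt m)$ on $D_S$. Write $x\in D_S$ as $x'+x''$ with $x'\in D'$ and $x''\perp D'$. Then
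\[
c_1\sqrt m\|x''\|\le\|\Phi_n^{(1)}x\|,\qquad c\sqrt m\|x'\|\le\|\Phi_n^{(2)}x\|+C'\sqrt m\|x''\|.
\]
So $\sigma(\Phi_n|D_S)\ge c\sqrt m$. A union bound over the $e^{o(m)}$ sets, grid points, and sensors gives $\max_n\kappa_n=O(1)$. By Lemma~\ref{lem:repair}(a) and \eqref{eq:R}, $R$ is equivalent to a flat matrix of dual norm $O(L^{-1/4})$.

\emph{The term $H$.} Treating real and imaginary parts separately, we may assume that $H$ is real. Condition on the first blocks and the auxiliary radii, which determine $H$. Fix a sensor and write $h=\|h\|\hat h$, with $\hat h$ a real unit vector. Let $g_0$ be a new standard normal variable, and set
\[
g=g_0\hat h+(I-\hat h\hat h^\top)\Phi^{(2)\top}\frac{\Phi^{(2)}\hat h}{\|\Phi^{(2)}\hat h\|},\qquad\alpha=\frac{\|h\|}{\|\Phi^{(2)}\hat h\|-g_0}=o(\sqrt{w/m}).
\]
Then $h+\alpha g$ lies in the row space of $\Phi^{(2)}$. Conditionally, the vectors $g_n$ are independent standard Gaussians in $\R^M$. They are therefore independent of the first blocks.

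Let $Tg$ be the least-norm solution $\lambda$ of $g-\Phi^{(1)\top}\lambda\perp E_0$. The matrix $T=TP_E$ depends only on $\Phi^{(1)}P_E$, and $\|T\|=O(m^{-1/2})$ by \eqref{eq:E0}. Put
\[
g'=g-\Phi^{(1)\top}Tg=(I-P_E\Phi^{(1)\top}T)g-P_E^\perp\Phi^{(1)\top}Tg.
\]
Then $H\equiv[-\alpha_ng_n']_n$, which is flat. Given $\Phi^{(1)}P_E$, the first term is Gaussian with variance $O(1)$. Given also $g$, the second is Gaussian with variance at most $2\|Tg\|^2=O(1)$. Apply \eqref{eq:tail} to each term, with $v_n=O(w_n)$ and $y=3sL$. With probability tending to one,
\[
\max_{|S|\le s}\sum_nw_n\|P_Sg_n'\|^2=O\big(s(K+\rho L)\big)=O(sm).
\]
Hence $\max_{|S|\le s}\sum_n\kappa_n^2\alpha_n^2\|P_Sg_n'\|^2=o(s)$. Lemma~\ref{lem:repair}(b) now gives the required flat matrix.

\subsubsection{Verifying the certificate}

Let $Q=Q^\circ+W\in\cR$. Write $f=f_k+x/M$ with $f_k$ nearest to $f$, and put
\[
\phi(x)=u(f)^*u(f_k)=\frac{\sin\pi x}{M\sin(\pi x/M)}.
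\]
Then $|\phi(x)|\le1/(2|x|)$, $1-\phi(x)^2\ge c\min\{1,x^2\}$, and $\|P_U^\perp u(f)\|^2\le1-\phi(x)^2$.

Lemma~\ref{lem:orth}(b) gives $Q(f)=\phi(x)\psi_k+Z^\circ(f)+o(1)$. The cross term $\phi(x)\psi_k^*Z^\circ(f)$ is $o(1)$: use \eqref{eq:Zo} if $|x|\le L/2$, and the decay of $\phi$ otherwise. So, for a constant $c_2>0$,
\[
d(x):=1-\|Q(f)\|^2\ge(1-t^2)(1-\phi(x)^2)-o(1)\ge c_2\min\{1,x^2\}-o(1).
\]
Also $d(0)=d'(0)=0$, and $|d'''|\le C_2$ by Bernstein's inequality. Fix $x_0=\min\{1,c_2/C_2\}$. For $|x|\ge x_0$, the displayed bound is eventually positive. Taylor's theorem for $d(x_0)$ gives $d''(0)/2\ge5c_2/6-o(1)$. A second application gives $d(x)\ge(2c_2/3-o(1))x^2$ for $|x|\le x_0$. Thus Lemma~\ref{lem:cert}(a) applies, and $\Pf(m)\to0$.

\subsubsection{Failure below the threshold}

The vectors $g_{nl}=\Phi_nu(l/M)$, $1\le l<M/2$, are independent standard complex Gaussians.

\begin{Lemma}\label{lem:low}
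Suppose that $L\to\infty$ and $m+\log N=O(KL)$, and fix $\eta\in(0,1/4)$. With probability tending to one, all unit vectors $v_1,\dots,v_N\in\C^m$ satisfy
\[
\max_l\sum_nw_n|g_{nl}^*v_n|^2\ge(1-4\eta)\Gamma.
\]
\end{Lemma}

\begin{proof}
For fixed $v_n$ and $l$, the sum is distributed as $Y=\sum_nw_n\mathcal E_n$, where the $\mathcal E_n$ are independent standard exponentials. Note that $\E e^{\theta Y}=e^{\Lambda(\theta)}$ for $\theta<1/\rho$, and that it is infinite otherwise.

Put $\ell=(1-\eta)L$, and choose $y_0$ with $\PP\{Y\ge y_0\}=e^{-\ell}$. The density of $Y$ is log-concave, and hence so is its tail. A supporting line at $y_0$ gives $\PP\{Y\ge y\}\le e^{-\vartheta(y-y')}$ for all $y$, where $\vartheta>0$ and $y'=y_0-\ell/\vartheta$. Taking $y=0$ shows that $y'\ge0$. For $\theta=(1-1/L)\vartheta$, this tail bound gives $\E e^{\theta Y}\le Le^{\theta y'}$. Therefore
\[
\Gamma\le y'+\frac{L+\log L}{(1-1/L)\vartheta}\le\frac{1+o(1)}{1-\eta}\,y_0.
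\]

Call a sensor \emph{heavy} if $w_n>\Gamma/L^2$, and \emph{light} otherwise. There are at most $L^2$ heavy sensors. Let $K_0$ be the total light load. By Chernoff's bound and the computation behind \eqref{eq:Gamma}, the light part of $Y$ exceeds $(\sqrt{K_0}+\sqrt{\Gamma/L})^2=K_0+o(\Gamma)$ with probability at most $e^{-L}$. So the heavy part is at least $y_1=(1-2\eta)\Gamma-K_0$ with probability at least $e^{-\ell}/2$.

Let $J=\lceil Ke^{\eta L}/10\rceil$, and fix the heavy $v_n$. Except with probability $e^{-cJ}$, at least $J$ indices $l$ have heavy part at least $y_1$. Let $\mathcal J$ consist of the first $J$ of them. This set is independent of the light sensors, and $m+\log N=o(J)$. By concentration of sample covariance matrices~\cite{Ver}, except with probability $e^{-cJ}$,
\[
\frac1J\sum_{l\in\mathcal J}|g_{nl}^*v|^2\ge1-\eta\qquad\text{for all light $n$ and all unit $v$}.
\]

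Take an $e^{-L}$-net of the sphere for each heavy sensor. The product net has $\exp(O(mL^3))=e^{o(J)}$ points, so these statements hold at all of them. By \eqref{eq:sv}, each heavy matrix $[g_{nl}]_l$ has norm $O(\sqrt M)$. Moving off the net thus changes the square root of the average heavy part over $\mathcal J$ by $O(e^{-L}\sqrt{KM/J})=o(\sqrt\Gamma)$. For any unit vectors $v_n$, the average of the full sum over the corresponding $\mathcal J$ is therefore at least $y_1-o(\Gamma)+(1-\eta)K_0\ge(1-4\eta)\Gamma$.
\end{proof}

Now let $m=\lfloor(1-\epsilon)m_0\rfloor$, so that $m_0/4-1\le m-K\le(1-\epsilon)\Gamma$. If ANM succeeds, Lemma~\ref{lem:cert}(b) gives vectors $\lambda_n$ with $(\Phi_nU)^*\lambda_n=b_n$ and $\max_l\sum_n|g_{nl}^*\lambda_n|^2\le1$. By \eqref{eq:sv} and Lemma~\ref{lem:orth}(a), $\|\Phi_nUx\|=(1+o(1))\|\Phi_n\tilde Ux\|$ uniformly in $x$. The first estimate in \eqref{eq:lamest}, with $m$ in place of $m_1$, then gives
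\[
\|\lambda_n\|^2\ge b_n^*(U^*\Phi_n^\top\Phi_nU)^{-1}b_n=(1+o(1))\frac{w_n}{m-K}.
\]
Lemma~\ref{lem:low} with $\eta=\epsilon/8$ yields $1\ge(1-o(1))(1-\epsilon/2)/(1-\epsilon)$, a contradiction. Hence $\Pf(m)\to1$. \qed

\begin{Remark}\label{rem:sep}
Take $N=1$, $K=2$, $f_1=1/4$, and $f_2=f_1+(r+1/2)/M$, with a fixed integer $r\ge5$ and $M\to\infty$. For suitable signs $\psi_k$, $\|Ub_1\|^2\to2(1-\phi_0)$, where $\phi_0=1/(\pi(r+1/2))$. The first inequality in \eqref{eq:lam} and Lemma~\ref{lem:low} show that ANM fails, with probability tending to one, for $m\le(1-\epsilon)m_0/(1-\phi_0)$. So $m_0$ is not the threshold in general when $M\Delta_f$ stays bounded.
\end{Remark}

\section{Conclusion}\label{sec:conc}

Under the standard separation condition, the sensor loads determine the sample complexity of ANM with random temporal compression up to numerical constants. For well-separated frequencies they determine the leading constant as well. Each sensor needs order $K$ measurements for its own coefficients, while the logarithmic cost of locating the frequencies is governed by the largest load.

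Three questions remain open here. When $M\Delta_f$ is bounded, the leading constant depends on the frequencies, and we have only the order of the threshold. Theorem~\ref{thm:sharp} also separates the $f_k$ from their mirror images $-f_l$, and we do not know whether this is necessary. Finally, our lower bounds concern the program \eqref{eq:anm}, and other efficient decoders may need fewer measurements.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:full}}\label{app:full}

Let $f_c=2\lfloor(M-1)/4\rfloor$, so that $f_c\ge128$ and $\Delta_f\ge2/f_c$. Let
\[
\mathcal K(f)=\Big[\frac{\sin((f_c/2+1)\pi f)}{(f_c/2+1)\sin\pi f}\Big]^4,\qquad\varkappa=|\mathcal K''(0)|^{1/2}\asymp M.
\]
For $v\in\C^K$, consider
\[
p_v(f)=\sum_k\big(\alpha_k\mathcal K(f-f_k)+\beta_k\varkappa^{-1}\mathcal K'(f-f_k)\big),
\]
with coefficients determined by $p_v(f_k)=v_k$ and $-\varkappa^{-1}p_v'(f_k)=0$. We use two facts from \cite[Section~2]{CF1}; the second is restated in \cite[Lemma~2.4]{CF2}.
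\begin{enumerate}
\item The matrix of this linear system is symmetric, and differs from the identity by a matrix with absolute row sums at most $1/2$.
\item If all $|v_k|=1$, then $|p_v(f)|\le1-c_0\omega(f)$ for all $f$.
\end{enumerate}

Let $\ell_k=p_{e_k}$. By the first fact, its coefficients satisfy $\|\alpha\|_1+\|\beta\|_1\le2$. We have $\int_0^1\mathcal K\le C'/M$, and so $\int_0^1|\mathcal K'|\le C'$ by Bernstein's inequality in $L^1$. Hence $\int_0^1|\ell_k|\le C_0/M$. By linearity and a choice of phases, the second fact gives $\sum_k|\ell_k(f)|\le1-c_0\omega(f)$.

If $M$ is even, multiply $\ell_k$ by $e^{j\pi(f-f_k)}$. In either case each $\ell_k$ has the form $u(f)^*q$. Define $Q^\star(f)=\sum_k\ell_k(f)\psi_k$. The first two claims follow at once. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|q_n^\star\|^2=M\int_0^1\Big|\sum_k\ell_k(f)\psi_{n,k}\Big|^2df\le M\sum_k|\psi_{n,k}|^2\int_0^1|\ell_k(f)|\,df\le C_0w_n.
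\]
This is the third claim. \qed

\subsection{Proof of Lemma~\ref{lem:orth}}\label{app:orth}

The large sieve inequality~\cite{MV} states that, for $\Delta$-separated points $t_i$ and any $J$ consecutive integers $\nu$,
\begin{equation}\label{eq:sieve}
\bigg|\sum_\nu\Big|\sum_i\alpha_ie^{j2\pi t_i\nu}\Big|^2-J\|\alpha\|^2\bigg|\le\frac{\|\alpha\|^2}\Delta.
\end{equation}
A common shift of the $\nu$ is harmless. Below, $\nu$ runs from $-(M-1)/2$ to $(M-1)/2$, and $h=1/(M\Delta^\pm)\to0$.

(a) Apply \eqref{eq:sieve} to the points $\pm f_k$, and sum by parts against $(\nu/M)^r$ for $r=0,1,2$. The off-diagonal part of the matrix
\[
\Big[\frac1M\sum_\nu(\nu/M)^re^{j2\pi(t_i-t_l)\nu}\Big]_{i,l}
\]
then has norm $O(h)$. Since $u(f)\perp u'(f)$ and $\|u'(f)\|\asymp M$, the Gram matrix of $[V,\overline V]$ is $I+O(h)$. The same holds for the real matrix $A=\sqrt2\,[\operatorname{Re}V,\operatorname{Im}V]$. Define $\tilde V$ by $\sqrt2\,[\operatorname{Re}\tilde V,\operatorname{Im}\tilde V]=A(A^\top A)^{-1/2}$.

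(b) Take a smooth function $0\le\chi\le1$ supported in $(-1/2,1/2)$, equal to $1$ on $[-1/2+h,1/2-h]$, with $\int|\chi''|=O(1/h)$. Put $\Omega=\operatorname{diag}(\chi(\nu/M))$ and
\[
\cI=\Omega V(V^*\Omega V)^{-1}.
\]
Two summations by parts give, for $r=0,1,2$ and $0<|f|\le1/2$,
\[
\Big|\frac1M\sum_\nu\chi(\nu/M)(\nu/M)^re^{j2\pi f\nu}\Big|\le\frac{C'}{hM^2f^2}.
\]
Consider the rows $u(f)^*\Omega V$ and $u_1(f)^*\Omega V$. By this bound and separation, the entries belonging to frequencies other than the nearest one have absolute sum $O(h)$. The two remaining entries change by $O(h)$ when $\Omega$ is replaced by $I$.

Consequently the Hermitian matrix $V^*\Omega V$ and its inverse are $I+O(h)$, both in the maximum row sum norm and in operator norm. This proves the $\ell_1$ estimate. Finally, $\|(I-\Omega)V\|^2\le\|V^*(I-\Omega)V\|=O(h)$, so $\|\cI-V\|=o(1)$. \qed

\end{document}
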